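# Stable chimeras in multiplex networks: the critical coupling and a 3/2 law for the spatial entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera states, in which coherent and incoherent domains coexist, have been observed numerically in multiplex rings of non-locally coupled logistic maps. We prove that they exist and are asymptotically stable at the standard parameters $\mu=3.8$, $r=0.32$. The coherent-incoherent bifurcation takes place at a coupling $\varepsilon_c\in(0.4107,0.4128)$. Just below it, the spatial entropy of the emerging chimeras grows as $(\varepsilon_c-\varepsilon)^{3/2}$. The layers can carry independently chosen patterns, so chimeras with identical layers are exponentially rare. In a finite network the onset lies below $\varepsilon_c$ by at least a constant times $N^{-2/3}$.

## 1 Introduction

Chimera states were discovered in rings of phase oscillators [1,2]. Omelchenko et al. [3] found them numerically in rings of logistic maps, where a smooth period-two profile breaks at two points as the coupling decreases. They inferred the spatial entropy $d\ln2$ from the observed incoherent fraction $d$. In [4] they identified the breaking condition, a local multiplier equal to one. Assuming that the break occurs at the fixed point of the map, they obtained the estimate $1-1/(\mu-2)\approx0.44$. They attributed its difference from the observed value, about $0.41$, to the finite network size. The incoherent widths were later measured in [5].

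Ghosh and Jalan [6] observed these chimeras in multiplex networks. They reported identical patterns in all layers and a threshold rising from $0.40$ to $0.41$ with the network size. Winkler et al. [7] extended the estimate of [4] to three layers and observed layers that differ in their incoherent domains. These results are numerical or approximate. Rigorous results on discontinuous fronts and cusp-shaped pinning regions are available for scalar non-local bistable equations [8,9], but they do not cover this chaotic map.

Here we prove the bifurcation at the parameters of [3,6] and find the law by which the entropy appears. The gap between $0.44$ and $0.41$ turns out to persist as $N\to\infty$. No simulation is used. Every decimal inequality follows by substitution in the stated formulas.

## 2 Model

There are $m$ rings of $N$ nodes. Each node is linked to $P=\lfloor0.32N\rfloor$ neighbours on each side and to its copy in every other layer. With $A_{ij}$ the adjacency matrix and $f(z)=3.8z(1-z)$, the dynamics [6] is
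$$z_{t+1}(i)=f(z_t(i))+\frac{\varepsilon}{2P+1}\sum_jA_{ij}\,[f(z_t(j))-f(z_t(i))].$$
We allow any $m=o(N)$. Put
$$X=7.6(1-\varepsilon)(z-\tfrac12),\qquad \kappa=\frac{\varepsilon}{1-\varepsilon},\qquad k=\frac{\kappa}{0.64},\qquad b=3.42(1-\varepsilon).$$
Let $K$ average over $[\theta-0.32,\theta+0.32]$ on the circle $\mathbb R/\mathbb Z$, and let $S=1+\kappa K$. The dynamics becomes $X\mapsto b-\frac12S_NX^2$. Viewing each layer as a step function, $S_N$ differs from $S$ by $O(m/N)$ in the supremum norm.

Write a period-two state as $X=U+V$, $Y=U-V$. Set $u=1-U$, $w=UV$ and $e=(U^2+V^2-1)/2$. In the continuum limit the equations are
$$V^2=4u-u^2+2\gamma,\qquad h=uV,\qquad w=V-h,\qquad e=u+\gamma,\tag1$$
where the two fields are
$$h=\kappa Kw,\qquad \gamma=b-\tfrac32-\tfrac\kappa2-\kappa Ke.\tag2$$
The *pattern* of a state is the array of signs of $V$, with zero counted as negative. States are *coherent* on an arc if differences between nodes at distance $o(N)$ in it vanish as $N\to\infty$.

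**Theorem.** There are $\varepsilon_c\in(0.4107,0.4128)$, a continuous solution of (1)–(2) at $\varepsilon_c$ with wave number one (the *critical profile*), and $C_0,\rho>0$ with the following properties. Call a period-two state *admissible* if each layer is uniformly within $\rho$ of some rotation of the critical profile. Put $\delta=\varepsilon_c-\varepsilon$ and, for $\delta>0$, $d=C_0\delta^{3/2}$.

**(a)** For small $\delta<0$, admissible states are coherent.

**(b)** Fix $0<\vartheta<1$. For small $\delta>0$ there are two arcs of total length $\vartheta d$ on which, for large $N$, all but a vanishing fraction of sign sequences can be prescribed, independently in each layer. Every such choice is realized by an asymptotically stable admissible state. It is incoherent on the arcs and coherent off them.

**(c)** Let $c_N$ count the patterns of stable admissible states. Both the upper and the lower limit of $(mN)^{-1}\ln c_N$ equal
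$$(C_0\ln2+o(1))\,\delta^{3/2}\qquad(\delta\downarrow0).$$
For $m\ge2$, the fraction of these patterns with identical layers is at most $2^{-(1-o(1))(m-1)dN}$, as $N\to\infty$ and then $\delta\downarrow0$.

**(d)** Fix $m$. Let $\varepsilon_N$ be the supremum of the couplings near $\varepsilon_c$ at which a stable admissible state has more than two sign changes in some layer. Then $\varepsilon_N\to\varepsilon_c$ and $\varepsilon_c-\varepsilon_N\ge(1-o(1))\,(2/C_0N)^{2/3}$.

## 3 Coherent-incoherent bifurcation

### 3.1 The critical profile

Differentiating (1) gives $dw=A\,dh+B\,d\gamma$ and $de=B\,dh+C\,d\gamma$, where
$$D=V^2+u(2-u)=1-XY,\qquad A=\frac{2-u}D-1,\qquad B=\frac VD,\qquad C=1-\frac uD.$$
On the rectangle $0<h\le0.293$, $0\le\gamma\le0.035$, (1) has a unique solution with $0<u<1$. Both $A$ and $B$ decrease in $h$ and in $\gamma$. Indeed, $D$ and $u$ increase with $h$, and
$$D^3A_\gamma=D^3B_h=(2-u)D-2V^2(3-2u)<0,\qquad D^2B_\gamma=V\Big(\frac{u(6-4u)}D-1\Big)\le0,$$
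because $2u(3-u)\le D\le\frac32V^2$. The point $(u,\gamma)=(0.2787,0.035)$ dominates the rectangle, and $(0.285,0)$ has $h>0.293$. Hence
$$w\le0.759,\quad e\le0.3137,\quad V\le1.053,\quad X\le1.774,\quad -Y\le0.331,$$
$$u\le0.285,\quad A>0,\quad B\ge0.663,\quad C\ge0.81.$$
Let $u_0(h)$ and $w_0(h)$ be the values at $\gamma=0$, so that $h^2=u_0^3(4-u_0)$. Both functions are increasing and concave.

Define $h_-,\gamma_-,w_-,e_-$ on $[0,\frac14]$ as the polygons through the origin and the values below. The only exception is on $[0,0.03]$, where $w_-=0.5751(\theta/0.03)^{1/3}-1.62\theta$ and $e_-=0.0838(\theta/0.03)^{2/3}$.

| $\theta$ | .03 | .06 | .09 | .12 | .15 | .18 | .21 | .25 |
|---|---|---|---|---|---|---|---|---|
| $h_-$ | .0486 | .0966 | .1438 | .1896 | .2328 | .2700 | .2798 | .2834 |
| $\gamma_-$ | 0 | 0 | 0 | 0 | .0115 | .0220 | .0277 | .0304 |
| $w_-$ | .5265 | .6235 | .6754 | .7059 | .7310 | .7469 | .7522 | .7545 |
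| $e_-$ | .0838 | .1341 | .1755 | .2117 | .2527 | .2871 | .2984 | .3030 |
| $H$ | .04465 | .08879 | .13213 | .17418 | .21385 | .24805 | .25713 | .26043 |

A pair $(h,\gamma)$ is *symmetric* if $h$ is odd about $0$, $\gamma$ is even about $0$, and both are even about $\frac14$. We extend $w_-$ like $h$ and $e_-$ like $\gamma$. The last row is a lower bound for $\int_{|0.18-\theta|}^{0.18+\theta}w_-$.

Let $\mathcal C$ be the closed convex set of continuous symmetric pairs that are nondecreasing on $[0,\frac14]$, have $h$ concave on $[0.07,0.25]$, and satisfy
$$h_-\le h\le\min(1.67\theta,0.293),\qquad h(0.125)\le0.204,$$
$$\gamma_-\le\gamma\le\min(0.35\theta,0.035),\qquad\int_0^{0.14}\gamma\le0.001,\qquad\int_0^{0.18}\gamma\le0.002.$$
It contains $(h_-,\gamma_-)$.

**Lemma 1.** Equations (1)–(2) have a solution in $\mathcal C$ with $1.089<k<1.098$. It satisfies $h\ge(k/1.089)h_-$ and $h\le0.028+1.44\theta$.

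*Proof.* On $\mathcal C$ we have $h\ge1.5\min(\theta,0.18)$. Hence $\gamma\le u/4$ and $C\le0.85$. For $\theta\ge0.07$ we also have $B(h,0)\le0.9$. Therefore
$$w\ge w_0(h)+0.66\gamma,\qquad u_0(h)+0.81\gamma\le e\le u_0(h)+0.85\gamma,$$
and $w\le w_0(h)+0.9\gamma$ for $\theta\ge0.07$.

Substitution at the nodes and concavity give $w\ge w_-$ and $e\ge e_-$. On the first cell we use that $u_0/h^{2/3}$ increases and $(w_0+h)/h^{1/3}$ decreases. The former also gives
$$\int_0^au_0(h)\le J(a):=0.6\,a\,u_0(1.67a).$$
At $a=0.03,0.07,0.11,0.14$, $J(a)$ is at most $0.00156,\ 0.00641,\ 0.01369,\ 0.02052$. The midpoint inequality for concave functions gives
$$\int_{0.07}^{0.18}u_0(h)\le0.11(0.2226),\qquad\int_{0.07}^{0.18}w\le0.11(0.7129)+0.0018<0.08022.$$
Thus $0.0719\le\int_0^{0.32}e\le0.0766$.

Choose $k$ so that the right side of (2) has $\gamma(0)=0$:
$$\frac{3.42}{1+0.64k}-0.32k-2k\int_0^{0.32}e=\frac32 .$$
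This forces $1.089<k<1.098$. The new fields given by (2) vanish at $0$, and
$$\tilde h'=k[w(0.18+\theta)+w(0.18-\theta)],\qquad\tilde\gamma'=k[e(0.18+\theta)-e(0.18-\theta)].$$
They are nondecreasing. Moreover $\tilde h$ is concave on $[0.07,0.25]$ and $\tilde\gamma$ is concave on $[0.18,0.25]$. We check the remaining conditions.

*Lower bound on $\tilde h$.* The function $\int_{|0.18-\theta|}^{0.18+\theta}w_-$ is concave on $[0,\frac14]$, and $1.089H\ge h_-$ at the nodes. So $\tilde h\ge(k/1.089)h_-$.

*Upper bounds on $\tilde h$.* We have $\tilde h'\le2.196(0.759)<1.67$. Evaluating at $(h,\gamma)=(1.67\theta,0.35\theta)$ gives $w(0.03)\le0.55$ and $w(0.07)\le0.68$. Hence
$$\tilde h(\tfrac14)\le2.196\,[0.08022+0.07(0.759)]<0.293,$$
$$\tilde h\le1.098\,[0.759\theta+0.08022+0.68(\theta-0.11)]\quad\text{on }[0.11,0.15],$$
and $\tilde h'\le1.44$ beyond $0.15$. These give $\tilde h(0.125)\le0.204$ and $\tilde h\le0.028+1.44\theta$.

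*Upper bounds on $\tilde\gamma$.* From $e_-\le e\le0.3137$ we get $\tilde\gamma'\le0.35$ everywhere and $\tilde\gamma'\le0.03+1.5\theta$ on $[0,0.15]$. These imply the two integral constraints. Also $\tilde\gamma(\frac14)\le1.098\,[0.14(0.3137)-2(0.00618)]<0.035$.

*Lower bound on $\tilde\gamma$.* For $\theta\ge0.18$,
$$\tilde\gamma=k\Big[\int_{0.18}^{0.32}e-\int_0^{\theta-0.18}e-\int_0^{0.32-\theta}e\Big]\ge1.089\,[0.0416-0.00085-J(\theta-0.18)-J(0.32-\theta)].$$
This exceeds $\gamma_-$ at $0.18$, $0.21$ and $0.25$. Concavity and $0\le\tilde\gamma'\le0.35$ give the remaining points.

The map is continuous on $\mathcal C$ and its image is uniformly Lipschitz. Schauder's theorem provides a fixed point. ∎

We fix such a solution as the critical profile. Its coupling $\varepsilon_c=\kappa/(1+\kappa)$ lies in $(0.4107,0.4128)$. At the *walls* $\theta=0,\frac12$, the function $D$ vanishes like the $2/3$ power of the distance. The ratio $Q=V^2/u$ lies in $[3.715,4.5]$.

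### 3.2 Stability of the critical profile

Define
$$T=S^{-1}-U+V(U+S^{-1})^{-1}V,\qquad G=\sqrt{(1+U)/D}.$$
Then $T$ is multiplication by $G^{-2}$ plus an operator with bounded kernel. Since $G\in L^2$, the operator $GTG$ is the identity plus a Hilbert–Schmidt operator. Differentiating (1)–(2) gives $TV'=0$, and $V'/G\in L^2$.

**Lemma 2.** $GTG\ge0$, and its kernel is spanned by $V'/G$.

*Proof.* We estimate $T(q)=\langle q,Tq\rangle$ for bounded $q$ and extend by continuity. Split $q$ according to its parities $\pi_0,\pi_1=\pm1$ about $0$ and $\frac14$. All integrals are now over $[0,\frac14]=I\cup I'$, with $I=[0,0.18]$ and $I'=[0.18,0.25]$. The operator $\kappa K$ has kernel $kn$, where
$$n=1+\pi_0(1-i_3)+\pi_1i_1+\pi_0\pi_1i_2.$$
Here $i_1,i_2,i_3$ are the indicators of $\theta+\theta'>0.18$, $|\theta-\theta'|>0.18$ and $\theta+\theta'>0.32$. They satisfy $i_2+i_3\le i_1$. We repeatedly use
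$$\langle x,M^{-1}x\rangle\ge2\langle p,x\rangle-\langle p,Mp\rangle\qquad(M>0).\tag3$$
For $\sigma\ge1$ put $Z=U-V^2/(U+\sigma)$ and $\chi=Z/(1-Z)\ge A>0$.

*Step 1: a majorant of $\chi$ for $\sigma=1.043$.* The quantity $1/(1+\chi)=u+V^2/(2.043-u)$ increases in $h$ and $\gamma$. At $\gamma=0$ we have $1+\chi\le0.33808/u-0.05359$ and $1/u\le(2/h)^{2/3}-\frac1{12}$. So on $I$,
$$\chi\le\chi_1:=0.5367\,(kh_-/1.089)^{-2/3}-1.0817.$$
On $I'$, a tangent line at $u=0.265$ gives
$$1/(1+\chi)\ge0.8216+3.26(e_--\gamma_--0.265)+1.124\gamma_-.$$
There we take for $\chi_1$ the polygon with values $0.182,\ 0.148,\ 0.136$ at $0.18,\ 0.21,\ 0.25$. Integrating cell by cell gives $\int_Ih_-^{-2/3}<1.2356$, and
$$\frac1{2k}-\int_I\chi_1\ge-0.0095,\quad\int_I\chi_1\le0.469,\quad\int_{I'}\chi_1=0.01063,\quad\int_{0.09}^{0.25}\chi_1\le0.053.$$

*Step 2: the three classes other than $\pi_0=\pi_1=1$.* The eigenvalues of $K$ are $\sin(0.64\pi l)/(0.64\pi l)\ge-0.2173$, so $S^{-1}\le1.181$. Let $Z^*,\chi^*$ correspond to $\sigma=1.181$, and put $g=Z^*q$. By (3),
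$$T(q)\ge\int g^2/\chi^*-k\,n(g,g).$$
Since $1+\chi^*\le1.08(1+\chi)$, we have $\int\chi^*\le0.54$ and $\int_{0.09}^{0.25}\chi^*\le0.08$. Also $|n-1-\pi_0|\le2i_1$, and $i_1=1$ requires one argument to exceed $0.09$. The Hilbert–Schmidt bound gives
$$k\,|(n-1-\pi_0)(g,g)|\le2k\sqrt{2(0.54)(0.08)}\int g^2/\chi^*\le0.65\int g^2/\chi^*.$$
So $T>0$ when $\pi_0=-1$. When $\pi_0=1$ and $\pi_1=-1$, it is positive on the hyperplane $\int g=0$. That class contains the null vector $V'$, so there $T\ge0$ with kernel spanned by $V'$.

*Step 3: the class $\pi_0=\pi_1=1$.* This class describes the growth of one domain at the expense of the other. Now $Vq$ contains only odd wave numbers. On these, $K$ has eigenvalue $0.45002\ldots$ at $s=\sin2\pi\theta$ and is otherwise at least $-0.05847$. Hence $S^{-1}\le\sigma-2.253\,s\langle s,\cdot\rangle$ with $\sigma=1.043$.

For real $t$ put
$$\tilde B=\frac V{D+0.043u},\qquad\zeta=0.376\tilde Bs,\qquad g=Zq-t(1-Z)\zeta.$$
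Apply (3) to $S^{-1}$ with $p=g$, and to $(U+S^{-1})^{-1}$ with $p=(Vq+0.376ts)/(U+\sigma)$. In the second application use $2.253\langle s,p\rangle^2\ge0.752t\langle s,p\rangle-(0.376t)^2/2.253$. Expanding gives
$$T(q)\ge\int\frac{(g+t\zeta)^2}\chi-k\,n(g,g)-(0.376t)^2\Big[\frac1{2.253}-\int\frac{s^2}{Q+2.043-u}\Big].\tag4$$
The subtracted last term is at most $0.0601t^2$.

The identity $\tilde Bh^{1/3}=Q^{2/3}/(Q+2.043-u)$ shows that
$$0.4165(1+u/6.543)\le\tilde Bh^{1/3}\le0.4383.$$
On $I$ we have $u^3=h^2/Q\ge\theta^2/2$, so $\tilde B\ge0.351\theta^{-1/3}+0.0425\theta^{1/3}$. On $I'$, the bound $B\ge0.663$ gives $\tilde B\ge0.6577$. With $x=\theta/0.18$, it follows that $0.211x^{2/3}\le\zeta\le0.232$ on $I$, and $\zeta\le0.256$ on $I'$.

Let $j=1$ on $I$ and $j=2$ on $I'$. The sine series gives $\int_I\theta^{-1/3}s>0.1962$ and $\int_I\theta^{1/3}s>0.0438$, while $\int_{I'}s>0.06776$. Therefore $\langle j,\zeta\rangle\ge0.0601$.

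Put $\bar\chi=\max(\chi_1,\zeta)$ on $I$ and $\bar\chi=\chi_1$ on $I'$. This adds less than $0.0002$ to the integral, because $\chi_1(0.18)\ge0.196$ and $\chi_1'\le-3.9$ on $[0.15,0.18]$. Then $g_0=\bar\chi j-\zeta$ is nonnegative, and
$$g_0\le\bar g:=1.5(x^{-2/3}-1)\ \text{ on }I,\qquad\bar\chi\le\bar g+0.232\ \text{ on }I,\qquad\int_{I'}g_0\le0.0046.$$

Write $n=2j\otimes j+n_2$. Then $0\le n_2\le i_1$ on $I\times I$, and $n_2=-6$ on $I'\times I'$. On $I\times I'$, $n_2=i_2-i_3-1\in[-2,0]$.

Choose $t$ to solve $t=2k\langle j,g\rangle$, which is possible since $(1-Z)\zeta\ge0$. Put $v=g-tg_0$ and $\|v\|^2=\int v^2/\bar\chi$. Replacing $\chi$ by $\bar\chi$ in (4) gives
$$T(q)\ge\|v\|^2+\Delta t^2-k\,n_2(v+tg_0,v+tg_0),\tag5$$
where
$$\Delta=\frac1{2k}-\int\bar\chi j^2+2\langle j,\zeta\rangle-0.0601\ge-0.0095-0.0002-0.0426+0.0601=0.0078.$$

To bound the last term of (5), put $\Phi(\theta)=\int_\theta^{0.18}\bar g=0.27(1-x^{1/3})^2(2+x^{1/3})$. Then
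$$\int_I\Phi=0.01215,\qquad\int_I\Phi^2<0.00213,\qquad\Phi(0.07)<0.054.$$
Moreover $\bar g(\theta)\Phi(0.18-\theta)\le0.04$. This follows from $\bar g\le1/x-1$ and $y^2(1-y)\le4/27$, with $y^3=1-x$. We obtain three estimates.

- Dropping the negative parts of the kernel,
$$n_2(g_0,g_0)\le\iint_{I^2}i_1\bar g\bar g=0.0729\Big[8-\frac{\Gamma(1/3)^2}{\Gamma(5/3)}\Big]<0.00366.$$
- On $I$, $|n_2g_0|\le\max(\Phi(0.18-\theta),0.0092)$. On $I'$, $|n_2g_0|\le\Phi(\theta-0.18)+0.082$. Hence
$$\int\bar\chi(n_2g_0)^2\le0.232(0.00213)+0.04(0.01215)+0.47(0.0092)^2+0.182\big(\sqrt{0.00213}+0.082\sqrt{0.07}\big)^2<0.0019.$$
- Since $\iint_{I^2}i_1\bar\chi\bar\chi\le0.0102$,
$$k^2\iint n_2^2\bar\chi\bar\chi\le k^2\,[0.0102+8(0.47)(0.0107)+36(0.0107)^2]<0.26^2.$$

Thus
$$T(q)\ge0.74\|v\|^2-2k\sqrt{0.0019}\,|t|\,\|v\|+(0.0078-0.00366k)t^2.$$
This form is positive definite, since $0.0019k^2/0.74<0.0031$ and $0.0078-0.00366k>0.0037$. Finally, $t=0$ and $v=0$ force $q=0$. ∎

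The next lemma will exclude period doubling and complex multipliers. Here $X_\pm$ and $Y_\pm$ denote positive and negative parts, and norms are in $L^2$ of the circle.

**Lemma 3.** $\|Y_-^{1/2}SX_+^{1/2}\|+\|Y_-^{1/2}SX_-^{1/2}\|<0.999$.

*Proof.* The function $-Y$ increases in $\gamma$ and is concave in $h$. Its tangent at $(u,\gamma)=(0.245,0.035)$ gives $-Y\le1.937h-0.232$. Now $Y_-$ is supported in $(0,\frac12)$ and even about $\frac14$. By Lemma 1, on $[0,\frac14]$,
$$Y_-\le3.24(\theta-0.071)_+,\qquad Y_-\le y:=\min\{0.331,\ 2.79(\theta-0.0637)_+\}.$$

Since $X_-Y_-=0$, only $\kappa K$ contributes to the second operator. It splits into two orthogonal blocks, one across each wall. Each has Hilbert–Schmidt norm at most $3.24k(0.178)^2/\sqrt{24}<0.024$.

For the first operator, $u\ge0.79\theta^{2/3}$ on $I$ gives $\int X_+=2\int_0^{1/4}\max(X,2U)\le0.9$. For $\eta=Y_-^{1/2}\phi$ we have $|\kappa K\eta|\le k\int|\eta|$. Extending $y$ like $Y_-$, we get
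$$\int X_+|S\eta|^2\le1.774\Big[\int y|\phi|^2+2.81\Big(\int\sqrt y\,|\phi|\Big)^2\Big].$$
With $y_0=0.5355$, direct integration gives $\int y/(y_0-y)<0.352<1/2.81$. By Cauchy–Schwarz the bracket is at most $y_0\|\phi\|^2$. So the first norm is at most $\sqrt{1.774y_0}<0.975$. ∎

### 3.3 Crossing the critical coupling

The linearization of (2) is the compact operator
$$\mathcal L(\phi,\psi)=\kappa\big(K(A\phi+B\psi),\,-K(B\phi+C\psi)\big)$$
on continuous pairs. A null vector of $1-\mathcal L$ gives a null vector $(1+A)\phi+B\psi$ of $T$, and is determined by it. By Lemma 2, the kernel of $1-\mathcal L$ is spanned by $(h',\gamma')$.

This pair is not symmetric. So there is a unique symmetric solution of
$$(1-\mathcal L)(\dot h,\dot\gamma)=(h,-F),\qquad F=(1+\varepsilon_c)b-\tfrac32-\gamma\in[1.3,1.35].$$
The right side is the derivative of (2) with respect to $\ln\kappa$.

**Lemma 4.** $\dot\gamma(0)<0$.

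*Proof.* On $[0,\frac14]$ we have $Ah\le w/3$ and $\kappa C\le0.6$. Also $Bh^{1/3}=Q^{2/3}/(Q+2-u)\le0.442$. This gives $\kappa Bh\le0.14$ and $B\le0.386\min(\theta,0.18)^{-1/3}$.

For $\theta\le0.18$ it follows that $\kappa KB\le1.098(1.026+0.744)\theta\le1.3h$. Beyond $0.18$ the integral of this majorant of $B$ decreases, so $\kappa KB\le1.3h$ persists.

Let $\alpha_\pm$ and $M_\pm$ be the suprema of the positive and negative parts of $\dot h/h$ and $\dot\gamma$. They are finite, since $\dot h$ is Lipschitz near $0$. The kernel $n$ is nonnegative on the two classes involved. Therefore
$$\alpha_+\le1.5+1.95M_+,\qquad M_-\le1.35+0.14\alpha_++0.6M_+\le\bar M:=1.56+0.873M_+,$$
and $\alpha_-\le1.95\bar M-1.5$. Hence
$$\dot\gamma\le-1.3+0.14\alpha_-+0.6\bar M\le-0.14+0.77M_+.$$
This forces $M_+=0$ and $\dot\gamma\le-0.14$. ∎

From now on a subscript $c$ marks the critical profile. Define
$$\gamma_1=-\frac{\dot\gamma(0)}{\varepsilon_c(1-\varepsilon_c)}>0,\qquad C_0=\frac{2(2\gamma_1/3)^{3/2}}{h_c'(0)}.$$
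For $U>0$, (1) reads $h=V\big(2-\sqrt{4+2\gamma-V^2}\big)$. This is a cusp at $\gamma=0$. For $\gamma\le0$ it has one solution $V$. For small $\gamma>0$ it has three solutions exactly when
$$|h|<h_f(\gamma)=\tfrac12(2\gamma/3)^{3/2}(1+o(1)).\tag6$$
Outside the closure of this range, $V$ has the sign of $h$. We put $h_f=0$ for $\gamma\le0$.

**Lemma 5.** Let measurable fields differ from the critical ones by $(\phi,\psi)$, of supremum norm at most $\eta$. For every choice of branch with $U>0$, both $w-w_c-A\phi-B\psi$ and $e-e_c-B\phi-C\psi$ are $O(\eta^{4/3})$ in $L^1$.

*Proof.* Take a large constant $M$. Within $M\eta$ of a wall, all branches have $V=O(\eta^{1/3})$, and $\int|A|+|B|=O(\eta^{1/3})$ there. This zone contributes $O(\eta^{4/3})$.

At distance $a\ge M\eta$ the branch is unique and $D\asymp a^{2/3}$. The second derivatives of $w$ and $e$ are $O(a^{-5/3})$. Taylor's formula contributes $O(\eta^2\int_{M\eta}^1a^{-5/3}da)=O(\eta^{4/3})$. ∎

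## 4 Multiplex network versus isolated network

We now prove (b), treating $m=1$ and $m\ge2$ together. Let $\mathcal J$ consist of the points within $\ell=\vartheta d/4$ of a wall.

**A continuum chimera.** Take two copies of the circle, labelled $\pm$, and let $K$ also average over the copies. On $\mathcal J$, use the largest root $V$ of (1) on the copy $+$ and the smallest on the copy $-$. Off $\mathcal J$, use on both copies the root with the sign of $h$.

Consider the symmetric continuous fields $\xi=(h,\gamma)$ within $\delta^{5/4}$ of
$$\xi_*=\xi_c+\ln(\kappa/\kappa_c)\,(\dot h,\dot\gamma)$$
that satisfy $|h-h_c|\le\delta^{1/2}|\theta|$ for $|\theta|\le0.1$. On $\mathcal J$ they have $\gamma=(\gamma_1+o(1))\delta$ and $|h|\le(\vartheta+o(1))h_f$. So the chosen branches exist and depend continuously on $\xi$.

Let $\mathcal N(\xi)$ be the right side of (2), and set
$$\Psi(\xi)=\xi_c+(1-\mathcal L)^{-1}[\mathcal N(\xi)-\xi_c-\mathcal L(\xi-\xi_c)].$$
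By Lemma 5, $\Psi(\xi)=\xi_*+O(\delta^{4/3})$. Also $\Psi(\xi)=\mathcal N(\xi)+\mathcal L(\Psi(\xi)-\xi)$. For $|\theta|\le0.1$, the derivative of the first component involves only points at least $0.08$ from the walls. It therefore equals $h_c'+O(\delta)$.

So $\Psi$ is a compact self-map of this convex set, and Schauder's theorem gives a solution. On $\mathcal J$, both $V^2$ and $D$ are of order $\delta$. Off $\mathcal J$ we have $u>0$, so $D\ge V^2+u\ge|h|^{2/3}$. Thus $1/D$ has an integrable majorant independent of $\delta$. As $\delta\to0$, $X\to X_c$ uniformly and $G\to G_c$ in $L^2$.

**Positivity of $T$.** The operator $GTG$ converges in norm to the critical one, extended by the identity on functions that are odd under exchange of the copies. By Lemma 2, it has one eigenvalue $\nu$ near zero, and the rest of its spectrum is positive. Normalize the eigenvector so that $\phi\to V_c'/G_c$.

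Let $q_0$ be the derivative of $V$ away from its jumps. Let $\mu_w$ and $\mu_e$ be the measures formed by the jumps of $w$ and $e$, averaged over the copies. Differentiating (1)–(2) gives
$$Tq_0=S^{-1}\kappa K\mu_w-V(U+S^{-1})^{-1}S^{-1}\kappa K\mu_e.$$
The fields are continuous, so $w$ jumps like $V$ and $e$ jumps like $u$. Hence $\mu_w$ has mass $a\asymp\sqrt\delta$ at $\pm\ell$ and mass $-a$ at $\frac12\pm\ell$, with $a>0$. The masses of $\mu_e$ are $O(\delta)$.

Now $\kappa KS^{-1}G\phi\to\kappa_cKS_c^{-1}V_c'=h_c'$ uniformly. Therefore
$$\nu\,\langle\phi,q_0/G\rangle=\langle G\phi,Tq_0\rangle=4a\,(h_c'(0)+o(1))+O(\delta)>0.$$
By dominated convergence, $\langle\phi,q_0/G\rangle\to\|V_c'/G_c\|^2>0$. Thus $\nu>0$ and $T>0$.

**All multipliers lie in the unit disc.** Let $\tau$ rotate by $\frac12$ and exchange the copies. Then $Y=\tau X\tau$, and the two-step linearization is $SYSX=(\tau SX)^2$. Suppose $\tau SX\phi=\lambda\phi$ with $\phi\ne0$ and $|\lambda|\ge1$.

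If $\lambda$ is not real, we use the neutrality argument of Krein's theory. Since $\tau S$ is self-adjoint, $\lambda\int X|\phi|^2$ is real. So $\|X_+^{1/2}\phi\|=\|X_-^{1/2}\phi\|\ne0$. The identity
$$|\lambda|\,\|X_-^{1/2}\phi\|=\|Y_-^{1/2}SX\phi\|$$
then contradicts Lemma 3. Its estimates hold equally on two copies and persist under uniform perturbation.

If $\lambda$ is real, put $\omega=|\lambda|$, $\phi^*=-\operatorname{sgn}(\lambda)\tau\phi$, $p=\phi+\phi^*$ and $q=\phi-\phi^*$. Then
$$\omega p=-S(Up+Vq),\qquad\omega q=S(Uq+Vp).$$
So $q\ne0$ is a null vector of $T_\omega=\omega S^{-1}-U+V(U+\omega S^{-1})^{-1}V$. But
$$\omega T_\omega-T\ge(\omega-1)\Big(\frac{\omega+1}{1+\kappa}-\max U\Big)\ge0,$$
which contradicts $T>0$.

**The finite network.** Fix $\delta$. In each layer, choose signs on $\mathcal J$ whose sum over every sub-arc is at most $N^{2/3}$ in modulus. By Kolmogorov's inequality, all but a vanishing fraction of sequences qualify. Give each node the value of the continuum chimera on the copy selected by its sign. Summation by parts shows that this array $(X^0,Y^0)$ solves the period-two equations up to $o(1)$, uniformly over these choices.

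Let $\mathcal M_N=S_NY^0S_NX^0$. We claim that $(\Lambda-\mathcal M_N)^{-1}$ is bounded in the supremum norm, uniformly in $|\Lambda|\ge1$, in the signs, and in large $N$.

Otherwise, take approximate null vectors $\phi_N$ of norm one, and restrict them to a layer attaining the norm. The interlayer terms are $o(1)$. Therefore
$$(\Lambda_N-X^0Y^0)\phi_N=Y^0a_N+b_N+o(1),$$
where $a_N$ and $b_N$ are window averages of bounded functions. They are uniformly Lipschitz, so they converge along a subsequence, as does $\Lambda_N$.

Since $\sup|XY|<1$, the vectors $\phi_N$ are uniformly close to samples of a nonzero piecewise continuous function on the two copies. The signs are equidistributed, so this function is an eigenfunction of $SYSX$ with $|\Lambda|\ge1$. That was excluded above.

The Newton–Kantorovich theorem now gives an exact period-two state within $o(1)$ of $(X^0,Y^0)$. The resolvent bound persists, so this state is asymptotically stable. It has the prescribed signs, because $|V|\asymp\sqrt\delta$ on $\mathcal J$. Off $\mathcal J$ it approaches a continuous profile. Every sub-arc of $\mathcal J$ contains both branches, which are separated by a distance of order $\sqrt\delta$. This proves (b). ∎

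## 5 Sensitivity to initial conditions and network size

Each state constructed above has an open basin. So the initial condition selects among
$$c_N\ge2^{m(\vartheta dN-3)}\tag7$$
patterns. It remains to show that there are not substantially more.

Take any layer of any admissible state, stable or not. Form the fields (2) from its step functions. They differ from the true local fields by $O(m/N)$. For small $\rho$, the field $h$ is $C^1$-close to a rotation of $h_c$, so we may rotate until $h(0)=0$.

Let $\eta$ be the supremum norm of $\xi-\xi_c$. By Lemma 5,
$$(1-\mathcal L)(\xi-\xi_*)=O\big((\eta+|\delta|)^{4/3}+m/N\big).$$
The kernel of $1-\mathcal L$ is spanned by a vector with $h_c'(0)\ne0$. Hence $1-\mathcal L$ is bounded below on pairs whose first component vanishes at $0$. Absorbing the $\eta^{4/3}$ term gives
$$\xi=\xi_*+O(|\delta|^{4/3}+m/N).$$
In particular, within $O(|\delta|+m/N)$ of either wall,
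$$\gamma=\gamma_1\delta+o(\delta)+O(m/N).\tag8$$
There $|h'|$ tends to $h_c'(0)$ as $\delta$ and $m/N$ tend to zero. Farther from the walls, (1) has a unique branch, and $u>0$.

**Proof of (a).** For fixed small $\delta<0$, (8) gives $\gamma<0$ near the walls. So (1) has a unique, uniformly Lipschitz solution along the whole layer. The fields are uniformly Lipschitz up to $O(m/N)$, which gives coherence. ∎

**Proof of (c).** By (6) and (8), the sign of $V$ is that of $h$ outside two arcs of total length $(1+o(1))d+O(m/N)$. There are at most $N^2$ placements of these arcs. So each layer has at most
$$N^2\,2^{(1+o(1))dN+O(m)}\tag9$$
patterns. Combining the $m$-th power of (9) with (7), and letting $\vartheta\uparrow1$, gives the entropy. Patterns with identical layers number at most (9), and dividing by (7) gives their fraction. ∎

**Proof of (d).** By (a) and (b), $\varepsilon_N\to\varepsilon_c$. Let $\delta\to0$ with $m$ fixed. Every layer then approaches a continuous profile. So near a wall the true local field $h$ changes by $(h_c'(0)+o(1))/N$ from one node to the next.

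More than two sign changes require adjacent nodes at which the sign of $V$ decreases while $h$ increases, or conversely. This is possible only if the change in $h$ is at most $2h_f(1+o(1))$. By (6) and (8), $C_0\delta^{3/2}\ge(2-o(1))/N$. ∎

## 6 Conclusion

At $\mu=3.8$ and $r=0.32$, multiplex rings of logistic maps have exponentially many stable period-two chimeras just below $\varepsilon_c\in(0.4107,0.4128)$. Their entropy starts continuously, with exponent $3/2$. For $m=o(N)$, multiplexing leaves both $\varepsilon_c$ and the leading entropy per node unchanged. The identical layers seen in [6] reflect the identical initial conditions used there, since almost all stable patterns break that symmetry. The finite-size threshold approaches $\varepsilon_c$ from below, in line with the trend reported in [6].

The theorem concerns states near the critical profile, and the required smallness of $\delta$ and largeness of $N$ are not made explicit. It does not cover the chimeras observed near $\varepsilon=0.3$. We have also not shown that the finite-size bound in (d) is attained.
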